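\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\e}{\epsilon}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\dash}{\noindent --\ }
\title{A short proof of the $\ell_q$ bound for noisy functions\\ and pseudorandom codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Samorodnitsky showed that noise flattens a binary linear code achieving capacity on the
erasure channel at the best possible speed, as measured by the $\ell_q$ norm for integer
$q \ge 2$ or $q=\infty$. This rests on his inequality comparing a noisy nonnegative
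function with its conditional expectations, whose difficult case is that of a single bit.
We give a short and self-contained proof of the inequality, and of the result on codes,
for all real $q \ge 2$. The single-bit case is read off from two formulas for ratios of
derivatives.
\end{abstract}

\section{Introduction}

We give a short proof of the main result of \cite{Sam22} on linear codes under noise,
including the inequality that \cite{Sam22} takes from \cite{Sam20} and that carries all
of the difficulty.

We begin with notation. Expectations and norms on $\cube$ refer to the uniform measure.
For $0 \le \e \le \frac12$, the noisy version of a function $f$ is
$f_\e(x) = \E_Z f(x+Z)$, where the bits of $Z$ are independent and equal $1$ with
probability $\e$. For $T \subseteq [n]$, the function $\E(f|T)$ is obtained by averaging
$f$ over the coordinates outside $T$. We write $T \sim \lambda$ if $T$ contains each
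coordinate independently with probability $\lambda$. Finally, let
\[
\lambda(q,\e) ~=~ 1 + \frac{1}{q-1}\log_2\big(\e^q + (1-\e)^q\big), \qquad
\lambda(\infty,\e) ~=~ 1 + \log_2(1-\e).
\]

\begin{theorem}\label{thm:main}
Let $2 \le q \le \infty$, let $0 \le \e \le \frac12$, and let $\lambda = \lambda(q,\e)$.
Every nonnegative function $f \not\equiv 0$ on $\cube$ satisfies
\[
\log \|f_\e\|_q ~\le~ \E_{T \sim \lambda} \log \|\E(f|T)\|_q .
\]
\end{theorem}

For integer $q$ and for $q = \infty$ this is Theorem~1.2 in \cite{Sam22}. Our proof
derives it from the following fact about a function of one variable.

\begin{lemma}\label{lem:ratio}
Let $q \ge 2$ be real, let $0 < \rho < 1$, and let
\[
F(x) ~=~ \ln \frac{(1+x)^q + (1-x)^q}{2}, \qquad 0 \le x \le 1.
\]
Then, on $(0,1)$, the derivative $F'$ is positive and $F'(x)/F'(\rho x)$ is nonincreasing.
\end{lemma}

We compare this with earlier work.

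\dash An inequality of this form, with a larger $\lambda$, first appeared in \cite{Sam19}.
The value of $\lambda$ above was obtained in \cite{Sam20}, where H\"older's inequality
reduces the theorem to $n=1$, and that case is rewritten as
$F(\rho x)F(1) \le F(\rho)F(x)$. We keep these two easy steps and reproduce them below.
The bulk of \cite{Sam20} is a proof that $\ln F(e^z)$ is concave. It computes the second
derivative, differentiates the resulting inequality once more, and arrives at a polynomial
of degree $2q+1$, whose coefficients are shown to be nonnegative by a case analysis.
The last step needs $q$ to be an integer. Lemma~\ref{lem:ratio} replaces this whole
computation.

\dash The statement for real $q \ge 2$ is due to Abawonse, H\k{a}z{\l}a and O'Donnell
\cite{AHO}, who treat all finite product spaces. They handle $n=1$ by a three-stage
optimization over bounded random variables, with simpler arguments for $q=2$ and
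$q=\infty$. The case $n=1$ also follows from a theorem of Vandenbroucque, Esposito and
Gastpar \cite{VEG}: for $q \ge 2$, the contraction coefficient of the R\'enyi divergence
of order $q$, for any finite channel and reference input, is attained at a distribution
of strictly smaller support. Both results are more general than Theorem~\ref{thm:main},
and we use neither.

\dash Passing from a monotone ratio of derivatives to an inequality between functions is
a standard device, the monotone form of l'H\^opital's rule. Our contribution is the proof
of Lemma~\ref{lem:ratio}, which consists of the identities (\ref{eq:first}) and
(\ref{eq:second}) below. It has no logarithms to estimate, no extremal function to
analyze, and no cases.

\medskip
{\it Pseudorandom codes under noise}

For a linear code $C \subseteq \cube$, let $R = \frac1n \dim C$ be its rate, and let
$r_C(T)$ be the dimension of its projection to the coordinates in $T$.

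\begin{definition}
Let $\delta(C) = \frac1n \E_{T \sim R}\big(|T| - r_C(T)\big)$. As in \cite{Sam22}, a family
of linear codes is called {\it pseudorandom} if $\delta(C) \to 0$ as $n \to \infty$.
\end{definition}

This is the property of achieving capacity on the erasure channel under bit-MAP decoding.
Reed--Muller codes are an example \cite{KKMPSU}. Taking $\delta(C) = o(1)$ in the next two
claims gives Proposition~1.3 and Corollary~1.5 of \cite{Sam22}.

\begin{proposition}\label{pro:codes}
Let $0 < R < 1$, let $0 \le \e \le \frac12$, and write $\lambda = \lambda(q,\e)$.
\begin{itemize}
\item If $C$ is a linear code of rate $R$ and $f = \frac{2^n}{|C|} 1_C$, then for
$2 \le q \le \infty$
\[
\frac1n \log_2 \|f_\e\|_q ~\le~ \Big(1 - \frac1q\Big)\big(\max\{\lambda - R, 0\} + \delta(C)\big).
\]
\item If $1 \le q \le \infty$ and $f \ge 0$ satisfies
$\frac1n \log_2 \|f\|_q = (1 - \frac1q)(1-R)$, then
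\[
\frac1n \log_2 \|f_\e\|_q ~\ge~ \Big(1 - \frac1q\Big)(\lambda - R),
\]
where the right-hand side is read as $0$ for $q=1$.
\end{itemize}
\end{proposition}

The function in the first claim satisfies the hypothesis of the second. Hence the two
bounds agree up to $o(1)$ when $C$ is pseudorandom and $\lambda \ge R$.

\begin{corollary}\label{cor:undetected}
Let $C$ be a linear code of rate $0<R<1$, and let $0 < \e < \frac12$ satisfy
$1 + \log_2(1-\e) \le R$. The probability of undetected error
$P_{\mathrm{ue}}(C,\e) = \sum_{c \in C \setminus \{0\}} \e^{|c|}(1-\e)^{n-|c|}$ satisfies
\[
-\frac1n \log_2 P_{\mathrm{ue}}(C,\e) ~\ge~ 1 - R - \delta(C).
\]
\end{corollary}

\medskip
{\it R\'enyi entropy of a noisy bit}

Lemma~\ref{lem:ratio} gives slightly more than the theorem needs. Let
$h_q(p) = -\frac{1}{q-1}\log_2(p^q + (1-p)^q)$, viewed as a bijection from $[0,\frac12]$
to $[0,1]$, and let $p * \e = p(1-\e) + (1-p)\e$.

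\begin{corollary}\label{cor:gerber}
For real $q \ge 2$ and $0 \le \e \le \frac12$, the function
$s \mapsto h_q\big(h_q^{-1}(s) * \e\big)$ is concave on $[0,1]$.
\end{corollary}

This is the part of a conjecture of Hirche \cite{Hirche} that concerns orders $q \ge 2$.
For Shannon entropy the corresponding function is convex, which is the fact behind
Mrs.~Gerber's lemma \cite{WZ}.

Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}. The claims
about codes are deduced in Section~\ref{sec:codes}, and Corollary~\ref{cor:gerber} in
Section~\ref{sec:remaining}. None of the cited results is used in the proofs.

\section{Proofs of Lemma~\ref{lem:ratio} and Theorem~\ref{thm:main}}\label{sec:main}

\subsection*{Proof of Lemma~\ref{lem:ratio}}

For $0 < x < 1$ let
\[
A = (1+x)^{q-1}, \qquad B = (1-x)^{q-1}, \qquad y = y(x) = \frac{A-B}{A+B}.
\]
Since $B/A$ decreases from $1$, the function $y$ is positive and increasing. The sum
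$(1+x)^q + (1-x)^q$ equals $(A+B) + x(A-B)$, and its derivative is $q(A-B)$. Hence
$F' = qy/(1+xy) > 0$, and
\begin{equation}\label{eq:first}
\frac{F'(x)}{F'(\rho x)} ~=~ \rho + \frac{y(x)/y(\rho x) - \rho}{1 + x\,y(x)}.
\end{equation}
The last fraction has a positive numerator and a positive, increasing denominator. So it
is enough to show that $y(x)/y(\rho x)$ is nonincreasing. The logarithmic derivative of
this ratio is $\big(u(x) - u(\rho x)\big)/x$, where
\begin{equation}\label{eq:second}
u(x) ~=~ \frac{x\,y'}{y} ~=~ \frac{2x\,(A'B - AB')}{A^2 - B^2}
~=~ \frac{4(q-1)\,(1-x^2)^{q-2}}{(A^2-B^2)/x}.
\end{equation}
Here the last numerator is nonincreasing, because $q \ge 2$. The last denominator is
nondecreasing, because $A^2 - B^2$ vanishes at $0$ and is convex: its second derivative is
a positive multiple of $(1+x)^{2q-4} - (1-x)^{2q-4} \ge 0$. Both are positive, so
$u(x) \le u(\rho x)$, as required. \qed

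\subsection*{Proof of Theorem~\ref{thm:main}}

We may assume $q < \infty$, since the norms and $\lambda(q,\e)$ converge as
$q \to \infty$. For $\e = 0$ and $\e = \frac12$ the two sides are equal, so we may also
assume that $\rho = 1 - 2\e$ lies in $(0,1)$. The definition of $\lambda$ then reads
$\lambda = F(\rho)/F(1)$. In particular, $0 < \lambda < 1$.

{\it One coordinate.} We claim that every nonnegative $g$ on $\{0,1\}$ satisfies
\begin{equation}\label{eq:bit}
\E\, (g_\e)^q ~\le~ \big(\E g^q\big)^{\lambda} \big(\E g\big)^{q(1-\lambda)}.
\end{equation}
This is trivial for $g \equiv 0$. Otherwise, after scaling, $g$ has the values $1 \pm x$
for some $x \in [0,1]$, and $g_\e$ has the values $1 \pm \rho x$. So (\ref{eq:bit}) says
that $D(x) = \lambda F(x) - F(\rho x)$ is nonnegative. We have $D(0) = D(1) = 0$ and
\[
D'(x) ~=~ F'(\rho x)\left(\lambda\,\frac{F'(x)}{F'(\rho x)} - \rho\right).
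\]
By Lemma~\ref{lem:ratio}, the first factor is positive and the second is nonincreasing.
Thus $D'$ cannot be negative at one point and positive at a later one. By the mean value
theorem, $D \ge 0$ on $[0,1]$.

{\it All coordinates} (following \cite{Sam20}). Let $E_i$ be the operator that averages
over coordinate $i$, and let $N_i = \rho I + (1-\rho)E_i$ apply noise to that coordinate.
These operators commute, and they preserve nonnegativity and expectation. For a nonnegative
$g \not\equiv 0$ on $\cube$, applying (\ref{eq:bit}) on each edge in direction $k$ gives
\[
E_k\big((N_k g)^q\big) ~\le~ \big(E_k (g^q)\big)^{\lambda}\,\big((E_k g)^q\big)^{1-\lambda}.
\]
Averaging over the cube, using H\"older's inequality, and taking logarithms, we get
\begin{equation}\label{eq:step}
\log\|N_k g\|_q ~\le~ \lambda \log\|g\|_q + (1-\lambda)\log\|E_k g\|_q .
\end{equation}
We now replace the operators $N_k$ one at a time. For $0 \le k \le n$ let
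\[
\Phi_k ~=~ \E_{T \sim \lambda} \log \Big\| \prod_{i > k} N_i \prod_{i \le k,\ i \notin T} E_i\, f \Big\|_q .
\]
For $k \ge 1$, fix $T \cap [k-1]$ and apply (\ref{eq:step}) to
$g = \prod_{i>k} N_i \prod_{i<k,\, i \notin T} E_i\, f$. Averaging over $T \cap [k-1]$
gives $\Phi_{k-1} \le \Phi_k$. Hence $\Phi_0 \le \Phi_n$, which is the claim of the
theorem. \qed

\section{Proofs of Proposition~\ref{pro:codes} and Corollary~\ref{cor:undetected}}\label{sec:codes}

These deductions are essentially those of \cite{Sam22}, and are included for completeness.

\subsection*{Proof of Proposition~\ref{pro:codes}}

Consider the first claim. Since $C$ is linear, $\E(f|T)$ is constant on its support. The
support has measure $2^{r_C(T) - |T|}$ and the function has expectation $1$, so
\[
\log_2\|\E(f|T)\|_q ~=~ \Big(1 - \frac1q\Big)\big(|T| - r_C(T)\big).
\]
Adding an element to $T$ raises $r_C(T)$ by $0$ or $1$. Therefore the expectations of both
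$|T| - r_C(T)$ and $r_C(T)$ under $T \sim \lambda$ are nondecreasing in $\lambda$. Using
the former when $\lambda \le R$, and the latter when $\lambda \ge R$, we obtain
\[
\frac1n \E_{T \sim \lambda}\big(|T| - r_C(T)\big) ~\le~ \max\{\lambda - R, 0\} + \delta(C).
\]
The claim now follows from Theorem~\ref{thm:main}.

For the second claim, let $w(z) = \e^{|z|}(1-\e)^{n-|z|}$ and let $1 \le q < \infty$. As
all terms are nonnegative,
\[
f_\e(x)^q ~=~ \Big(\sum_z w(z) f(x+z)\Big)^q ~\ge~ \sum_z w(z)^q f(x+z)^q .
\]
Averaging over $x$ gives
\[
\|f_\e\|_q ~\ge~ \big(\e^q + (1-\e)^q\big)^{n/q}\,\|f\|_q
~=~ 2^{(1-1/q)(\lambda-1)n}\,\|f\|_q .
\]
For any fixed $f$ this inequality extends to $q = \infty$ by taking a limit. It remains to
substitute the value of $\|f\|_q$. \qed

\subsection*{Proof of Corollary~\ref{cor:undetected}}

Let $f = \frac{2^n}{|C|}1_C$. Since $\lambda(\infty,\e) \le R$, the first claim of
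Proposition~\ref{pro:codes} gives $\|f_\e\|_\infty \le 2^{\delta(C) n}$. Therefore
\[
P_{\mathrm{ue}}(C,\e) ~\le~ \sum_{c \in C} \e^{|c|}(1-\e)^{n-|c|}
~=~ 2^{(R-1)n} f_\e(0) ~\le~ 2^{(R-1+\delta(C))n},
\]
which is the required bound. \qed

\section{Proof of Corollary~\ref{cor:gerber}}\label{sec:remaining}

The function is linear for $\e = 0$ and constant for $\e = \frac12$, so let
$\rho = 1-2\e \in (0,1)$. Write $h_q^{-1}(s) = \frac{1-x}{2}$. Then
\[
s ~=~ 1 - \frac{F(x)}{F(1)}, \qquad
h_q\big(h_q^{-1}(s) * \e\big) ~=~ 1 - \frac{F(\rho x)}{F(1)} .
\]
The function is continuous on $[0,1]$, and for $0<s<1$ its derivative in $s$ is
$\rho F'(\rho x)/F'(x)$. By Lemma~\ref{lem:ratio} this is nondecreasing in $x$. Since $x$
decreases as $s$ grows, it is nonincreasing in $s$. \qed

\end{document}
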